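\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{{\cal E}}
\renewcommand{\a}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\ve}{{\bf e}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf On the agreement between two approaches to the equilibrium problem for any number of spinning particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any number of aligned Kerr particles with positive Komar masses can be in exact equilibrium, with no struts and no singularities outside the particles. Every non--degenerate solution of an elementary weak--field balance problem generates an exact equilibrium with prescribed masses and angular momenta. For hyperextreme particles, equilibrium exists with arbitrary mass ratios and arbitrary sizes, provided the masses are small and no two particles of equal size counter--rotate. Moreover, a single hyperextreme particle can hold any number of regular black holes in balance. This is optimal, since black holes alone cannot balance.
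\end{abstract}

\newpage

\noindent{\bf 1.} Whether spin--spin repulsion can cancel the gravitational attraction of aligned bodies is one of the few many--body questions of general relativity that can be posed in terms of exact solutions. For two bodies the answer is contained in the double--Kerr solution \cite{KN}. Its equilibrium states, first found for identical hyperextreme constituents \cite{DH}, are known in full \cite{MR01}, and they obey the law \cite{MR02}
\begin{equation}
\pm(M+s)^2+s(a_1+a_2)+J=0. \label{law}
\end{equation}
Here $s$ is the coordinate distance, $M$ and $J$ are the total mass and angular momentum, and $a_j$ are the individual angular momenta per unit mass. The present paper deals with an arbitrary number $N$ of constituents.

We recall the relevant solution. The line element is
\begin{equation}
ds^2=f^{-1}[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2]-f(dt-\omega d\varphi)^2,
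\end{equation}
and the Ernst potential $\E=f+\ii\chi$ determines $\omega$ through
\begin{equation}
d\omega=-\rho f^{-2}{\star}d\chi,\qquad {\star}du\equiv u_z\,d\rho-u_\rho\,dz. \label{om}
\end{equation}
The $2N$--soliton solution of the vacuum equations \cite{Neu,Yam,MR98} is
\begin{equation}
\E=\frac{1-\xi}{1+\xi},\qquad \xi=\frac{\Gamma}{\Lambda},\qquad
e^{2\gamma}=\frac{|\Lambda|^2-|\Gamma|^2}{|K_0|^2\,r_1r_2\cdots r_{2N}}, \label{sol}
\end{equation}
where $r_n=\sqrt{\rho^2+(z-\a_n)^2}$, $\Re r_n>0$, and $\Lambda$ is the determinant of order $2N$ whose $n$th row is
\[
(1,\ \a_n,\ \dots,\ \a_n^{N-1},\ X_nr_n,\ \a_nX_nr_n,\ \dots,\ \a_n^{N-1}X_nr_n).
\]
One obtains $\Gamma$ from $\Lambda$ by changing the last entry of each row to $\a_n^N$. One obtains $K_m$ from $\Lambda$ by changing $r_1,\dots,r_m$ to $-1$ and the remaining $r_n$ to $+1$. The constants $\a_n$ are either real, with $|X_n|=1$, or occur in conjugate pairs $\a_{n'}=\bar\a_n$, with $X_n\bar X_{n'}=1$.

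We satisfy these conditions by putting, for $j=1,\dots,N$ and $n=2j-1,2j$,
\begin{equation}
\begin{gathered}
\a_n=z_j\pm\sigma_j,\qquad \sigma_j^2=|\mu_j|^2-b_j^2,\qquad X_n=\frac{\a_n-\bar w_j}{\mu_j},\\
w_j=z_j+\ii b_j,\qquad \mu_j=\frac{\ep\lambda_j}{c_j},\qquad c_j=\prod_{i\ne j}\frac{w_j-\bar w_i}{w_j-w_i}.
\end{gathered}\label{par}
\end{equation}
The parameters $z_1>\dots>z_N$ and $b_j$ are real, the $\lambda_j$ are complex, and $\ep>0$ sets the scale of the masses. We write $s_l=z_l-z_{l+1}$ and fix the origin of $z$ once and for all.

A subextreme constituent ($\sigma_j^2>0$) is the rod $\rho=0$, $|z-z_j|\le\sigma_j$. A hyperextreme one ($\sigma_j^2<0$) is the disc $z=z_j$, $\rho\le|\sigma_j|$, which is the branch cut of its two $r_n$. As in the two--body problem, the discs are regarded as the sources, and the field is not continued through them. The complement of the rods and discs will be called the {\it exterior}. It contains $N+1$ segments $I_0,\dots,I_N$ of the axis, numbered from the top.

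By an {\it equilibrium} we mean an asymptotically flat solution (\ref{sol}) such that
\begin{equation}
\omega=0,\qquad\gamma=0\qquad\mbox{on } I_0,\dots,I_N, \label{bal}
\end{equation}
all individual Komar masses $M_j$ are positive, and the metric is smooth and Lorentzian throughout the exterior. The last requirement is essential, since solutions of (\ref{bal}) may have ring singularities off the axis.

Conditions (\ref{bal}) were written for general $N$ in determinant form by Yamazaki \cite{Yam}, and their sign branches were recently analysed by Min \cite{Min}. Particular solutions of them are known for $N=3$ and $N=4$ \cite{MRM,HP}. On the negative side, two black holes cannot balance \cite{NH}, and Han, Khuri, Weinstein and Xiong \cite{HKWX} have now proved that no regular asymptotically flat, stationary and axisymmetric vacuum configuration has more than one horizon component. To our knowledge, the existence of equilibria with hyperextreme constituents has not been established for general $N$.

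\bigskip

\noindent{\bf 2.} The two--body problem was also treated by Bonnor \cite{Bon} with an approximation method, which led to the incompatible conditions
\begin{equation}
s^2=6a_1a_2,\qquad a_2=-a_1. \label{bon}
\end{equation}
Manko and Ruiz \cite{MR03} attributed this to a parameter missing from the scheme, and expected that restoring it would bring the two approaches into agreement. They later \cite{MR04} expanded the double--Kerr solution itself and recovered balance in schemes where the masses are small but one or both of the $a_j$ are not. The expansion in $\ep$ used below is the $N$--body version of those schemes. Our aim is the converse passage, from approximate balance to exact equilibrium, in a setting where no closed--form solution is available.

The approximate problem is to find the critical points, in the variables $s_1,\dots,s_{N-1}$, of
\begin{equation}
U=-\sum_{i<j}\frac{m_im_j\,|z_i-z_j|}{(z_i-z_j)^2+(a_i+a_j)^2}. \label{U}
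\end{equation}
(That the leading interaction of two Kerr bodies depends on the spins through $a_i+a_j$ is known from post--Newtonian theory \cite{VS}.) We shall prove the following three statements, in which $J_j$ denotes the Komar angular momentum.

\medskip

\noindent($i$) {\it Let $N\ge2$, $m_j>0$ and $a_j\in{\mathbb R}$. Each non--degenerate critical point of $U$ with all $s_l>0$ gives, for every sufficiently small $\ep$, an equilibrium with $M_j=\ep m_j$ and $J_j=\ep m_ja_j$ exactly. Its distances differ from the critical ones by $O(\ep)$ and are analytic in $\ep$, $m_j$, $a_j$. Conversely, if the parameters $z_j,b_j,\lambda_j$ of a sequence of equilibria converge as $\ep\to0$, with distinct limits of the $z_j$, then the limit is a critical point of $U$ with $m_j=\lambda_j$, $a_j=b_j$.}

\medskip

\noindent($ii$) {\it Let $N\ge2$, $m_j>0$, and $a_i+a_j\ne0$ for all $i,j$, including $i=j$. For a suitable ordering of the particles along the axis and every sufficiently small $\ep$, there is an equilibrium of $N$ hyperextreme particles with $M_j=\ep m_j$, disc radii $|a_j|$, and $J_j=\ep m_ja_j+O(\ep^2)$.}

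\medskip

\noindent($iii$) {\it For every $N\ge3$ there is an equilibrium of one hyperextreme particle and $N-1$ black holes with regular non--degenerate horizons. The mass ratios of $N-2$ of the black holes are arbitrary, and the values $J_j/M_j^2$ of all the black holes can be taken as close as desired to any prescribed numbers in $(-1,1)$.}

\medskip

Statement ($ii$) needs no non--degeneracy assumption, and it covers every co--rotating system. Statement ($iii$) extends the known pairs formed by a black hole and a hyperextreme object \cite{MR13}. By \cite{HKWX}, the number of hyperextreme particles in it cannot be lowered.

\bigskip

\noindent{\bf 3.} We first put conditions (\ref{bal}) into a convenient exact form. The tool is Neugebauer's linear problem \cite{Neu}, and the matrices $T_n$ below are a polynomial form of the axis data used in \cite{Var,NM}. The formulae are derived for generic parameters and extend by continuity.

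By Cramer's rule, $-\xi$ is the coefficient of $k^{N-1}$ in $B(k)$, where $A(k)$ is a monic polynomial of degree $N$, $\deg B\le N-1$, and
\begin{equation}
A(\a_n)+X_nr_nB(\a_n)=0,\qquad n=1,\dots,2N. \label{int}
\end{equation}
Let $r(k)=\sqrt{\rho^2+(z-k)^2}$, let $\bar A,\bar B$ have the conjugate coefficients, and put
\[
\Psi=\begin{pmatrix}A&rB\\ r\bar B&\bar A\end{pmatrix},\qquad
G=\begin{pmatrix}1&\xi\\ \bar\xi&1\end{pmatrix},\qquad
\ell_n=\begin{pmatrix}1\\ X_n\end{pmatrix},\qquad
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Then $\Psi\ell_n=0$ at $k=\a_n$, $r=r_n$, and $\det\Psi=(1-|\xi|^2)\prod_n(k-\a_n)$. On the sheet where $r\sim z-k$ at infinity, define $H$ by
\begin{equation}
G^{-1}\Psi=k^N\bigl(1-H/k+O(k^{-2})\bigr). \label{H}
\end{equation}

Put $\zeta=z+\ii\rho$. Since $\ell_n$ is constant, $\Psi_\zeta\Psi^{-1}$ has no poles at the $\a_n$. Since $r_\zeta=-r/2(k-\zeta)$, its diagonal part is then independent of $k$, and its off--diagonal part is a $k$--independent multiple of $-r/(k-\zeta)=1+\ii\rho/k+\dots$. The same holds for $\bar\zeta$, with $\ii\to-\ii$. The first two orders at $k=\infty$ give
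\[
dH=\frac{\rho}{1-|\xi|^2}\,G^{-1}\begin{pmatrix}0&{\star}d\xi\\ {\star}d\bar\xi&0\end{pmatrix}G .
\]
For $h\equiv H_{11}+H_{12}$ this reads
\begin{equation}
dh=-\frac{\rho}{2f^2}\,{\star}(f\,df+\chi\,d\chi+\ii\,d\chi). \label{dh}
\end{equation}
Comparison with (\ref{om}) shows that $\omega=2\Im h+{\rm const}$. We choose the constant so that $\omega=0$ on $I_0$.

When $K_n\ne0$, let $T_n(k)=k^N-H_nk^{N-1}+\dots$ be the unique monic $2\times2$ matrix polynomial with
\begin{equation}
T_n(\a_m)S\ell_m=0\quad(m\le n),\qquad T_n(\a_m)\ell_m=0\quad(m>n). \label{T}
\end{equation}
Its determinant is $\prod_m(k-\a_m)$. On $I_l$ we have $r_m=-(z-\a_m)$ for $m\le2l$ and $r_m=z-\a_m$ otherwise. Hence $G^{-1}\Psi=T_{2l}$ and $H=H_{2l}$ there. We denote the constant value of $h$ on $I_l$ by $h_l$.

On the axis $\Psi$ is diagonal at $k=z$, so that $\xi=-(T_{2l})_{12}/(T_{2l})_{22}$ at $k=z$. These two entries have no common zero, because such a zero would be one of the $\a_m$, with kernel $(0,1)^T$. On $I_l$, $\Lambda$ is a polynomial of degree $N$ in $z$ with leading coefficient $K_{2l}$. Therefore
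\begin{equation}
\Lambda=K_{2l}(T_{2l})_{22}(z),\qquad \Gamma=-K_{2l}(T_{2l})_{12}(z),\qquad
\gamma=\gamma_l\equiv\ln|K_{2l}/K_0| \label{ax}
\end{equation}
on $I_l$. In particular $f>0$ on every $I_l$ wherever $\Lambda+\Gamma\ne0$, and $\gamma_0=\gamma_N=0$.

The Komar mass $M_j$ is $\frac14\int(\rho f^{-1}{\star}df+\omega\,d\chi)$ along an arc from $I_{j-1}$ to $I_j$. If $\omega$ vanishes at both ends, integration by parts and (\ref{dh}) give $2M_j=\Re(h_{j-1}-h_j)$. Thus (\ref{bal}) holds, with masses $M_j$, if and only if
\begin{align}
h_{j-1}-h_j&=2M_j\quad\mbox{(real)},& j&=1,\dots,N, \label{b1}\\
\gamma_l&=0,& l&=1,\dots,N-1. \label{b2}
\end{align}

\bigskip

\noindent{\bf 4.} We now take $\ep$ small, with the other parameters in a compact set on which the $z_j$ are distinct. All estimates are uniform on that set.

For a function $g(k)$, let $[g]_j$ be the slope of its linear interpolant at $\a_{2j-1},\a_{2j}$, and let $g_j^+$, $g_j^-$ be the values of the interpolant at $w_j$, $\bar w_j$. Because $(\a_n-w_j)(\a_n-\bar w_j)=|\mu_j|^2$, the two equations (\ref{int}) of the $j$th constituent are equivalent to
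\begin{equation}
A_j^-+\bar\mu_j[rB]_j=0,\qquad (rB)_j^++\mu_j[A]_j=0. \label{int2}
\end{equation}
(Add $X_n$ times the second to the first.) This replacement multiplies $\Lambda$, $\Gamma$ and all $K_{2l}$ by one constant, which we absorb. The system (\ref{int2}) is analytic in the parameters, also at $\ep=0$ and at $\sigma_j=0$.

Introduce spheroidal coordinates for each constituent by
\[
r_{2j-1},\,r_{2j}=R_j\mp\sigma_jy_j,\qquad \rho^2=(R_j^2-\sigma_j^2)(1-y_j^2),\qquad z-z_j=R_jy_j,
\]
with $R_j\ge0$ and $|y_j|\le1$, and put $D_j=R_j-\ii b_jy_j$. Then
\[
(rB)_j^+=D_jB_j^+-|\mu_j|^2y_j[B]_j,\qquad [rB]_j=D_j[B]_j-y_jB_j^- .
\]
So $\Lambda$ and $\Gamma$ are polynomials in the $R_j,y_j$, with coefficients even and odd in $\ep$, respectively. To lowest order (\ref{int2}) gives $A=\prod_i(k-\bar w_i)$ and $D_jB(w_j)=-\mu_j\prod_{i\ne j}(w_j-\bar w_i)$. By Lagrange interpolation,
\begin{equation}
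\xi=\ep\sum_j\frac{\lambda_j}{D_j}+O(\ep^3) \label{xi}
\end{equation}
away from the sources. At $\ep=0$ we have $D_j=\sqrt{\rho^2+(z-w_j)^2}$, so (\ref{xi}) is a sum of linearized Kerr--NUT fields. Clearing the denominators, we get
\begin{equation}
\Lambda\pm\Gamma=\Lambda_0\prod_j(D_j\pm\ep\lambda_j)+O(\ep^2), \label{LG}
\end{equation}
where $\Lambda_0\ne0$ is the value of $K_0$ at $\ep=0$. Being an identity between polynomials in $R_j,y_j$, this holds uniformly on bounded sets {\it right up to the sources}.

\smallskip

{\it Axis constants.} The change of sign of $r$ for $j\le l$ on $I_l$ is equivalent to $\mu_j\to\varsigma_j\mu_j$, where $\varsigma_j=-1$ for $j\le l$ and $\varsigma_j=1$ for $j>l$. Let $L_j(k)$ be the Lagrange polynomials with $L_j(w_i)=\delta_{ij}$. Expand the determinant of (\ref{int2}), with $r=z-k$, about its two diagonal blocks, which depend only on the $|\mu_j|$. The off--diagonal blocks contribute to $\ln[(-1)^l\Lambda]$ the amount
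\[
-\sum_{i,j}\varsigma_i\varsigma_j\,\mu_j\bar\mu_i\,[\bar L_i]_j\,\frac{[(z-k)L_j]_i}{z-w_j}+O(\ep^4).
\]
The terms $i=j$ do not depend on $l$. For $i\ne j$, to lowest order,
\[
[\bar L_i]_j=\frac{\bar L_i(w_j)}{w_j-\bar w_j},\qquad
[(z-k)L_j]_i=\frac{(z-\bar w_i)L_j(\bar w_i)}{\bar w_i-w_i}.
\]
Up to terms independent of $l$, and for large $z$, we therefore have
\[
\ln[(-1)^l\Lambda]=\ep^2\sum_{i\ne j}\frac{\varsigma_i\varsigma_j\lambda_j\bar\lambda_i}{(w_j-\bar w_i)^2}\,
\frac{z-\bar w_i}{z-w_j}+O(\ep^4).
\]
By (\ref{ax}), the orders $z^0$ and $z^{-1}$ give $K_{2l}$ and $(H_{2l})_{22}$. Moreover, $\tr H_{2l}=\sum_n\a_n$, and $(H_{2l})_{12}=\ep\sum_j\varsigma_j\lambda_j+O(\ep^3)$ by (\ref{xi}). The result is
\begin{align}
\gamma_l&=-4\ep^2\sum_{i\le l<j}\Re\frac{\lambda_i\bar\lambda_j}{(w_i-\bar w_j)^2}+O(\ep^4), \label{gl}\\
h_0-h_l&=2\ep\sum_{j\le l}\lambda_j+4\ii\ep^2\sum_{i\le l<j}\Im\frac{\lambda_i\bar\lambda_j}{w_i-\bar w_j}+O(\ep^3), \label{hl}
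\end{align}
with analytic remainders.

\smallskip

{\it Regularity of the exterior.} Suppose that all $\Re\lambda_j$ are bounded below by a positive constant. We have
\[
|D_j+\ep\lambda_j|\ge R_j+\ep\Re\lambda_j\ge|z-z_j|+\ep\Re\lambda_j .
\]
At any point, at most one of the numbers $|z-z_j|$ is less than $\frac12\min s_l$. The product in (\ref{LG}) with the upper sign is thus at least a positive constant times $\ep$ in modulus, and it dominates the remainder. At large $r_0=\sqrt{\rho^2+z^2}$, the functions $\Lambda/r_0^N$ and $\Gamma/r_0^{N-1}$ are analytic in $1/r_0$ and $z/r_0$, and the first tends to $K_0$. Consequently, for small $\ep$,
\begin{equation}
\Lambda+\Gamma\ne0\quad\mbox{in the whole exterior and on its boundary.} \label{nz}
\end{equation}

It follows that $\E$ is analytic in the exterior, and so is the positive function
\[
e^{2\gamma}/f=|\Lambda+\Gamma|^2\big/\bigl(|K_0|^2r_1\cdots r_{2N}\bigr).
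\]
By (\ref{H}), $(|\Lambda|^2-|\Gamma|^2)H$ is a polynomial in $z,R_j,y_j$, so $W\equiv f\omega$ is analytic as well. For the remaining component $g_{\varphi\varphi}=(\rho^2-W^2)/f$ we use the theorem of \cite{CGMS}: at points with $\rho>0$, a smooth Ernst potential whose real part has no zeros of infinite order gives a smooth Lorentzian metric across $f=0$. Near each $I_l$ the functions $f>0$, $\omega$, $\gamma$ are analytic in $\rho^2$ and $z$, so (\ref{bal}) makes the axis regular. Finally, (\ref{b1}) implies $\xi=\sum_jM_j/r_0+O(r_0^{-2})$, so the solution is asymptotically flat.

Hence, for small $\ep$, {\it every solution of {\rm(\ref{b1})}, {\rm(\ref{b2})} with $\lambda_j$ close to given positive numbers is an equilibrium}.

\bigskip

\noindent{\bf 5.} We can now prove the three statements.

\medskip

\noindent{\bf (i)} Put $M_j=\ep m_j$ and divide (\ref{b1}) by $2\ep$. By (\ref{hl}), the resulting equations are analytic and reduce to $\lambda_j=m_j$ at $\ep=0$. The implicit function theorem gives unique analytic functions $\lambda_j=m_j+O(\ep)$ of $\ep,m,b,s$. With these $\lambda_j$, (\ref{gl}) becomes
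\begin{equation}
\ep^{-2}\gamma_l=-4\,\frac{\partial U}{\partial s_l}\bigg|_{a=b}+O(\ep). \label{force}
\end{equation}

The Komar angular momentum $J_j$ can be computed on a fixed surface that surrounds the $j$th source and avoids all the sources. There the metric is analytic in the parameters, and by (\ref{xi}) its first--order part is a sum of linearized Kerr fields. Only the $j$th of these contributes, so
\begin{equation}
J_j/(\ep m_j)=b_j+O(\ep), \label{J}
\end{equation}
again analytically.

Consider the equations $J_j/(\ep m_j)=a_j$, $\ep^{-2}\gamma_l=0$ for the unknowns $b_j,s_l$. At $\ep=0$ their Jacobian is block triangular, with the unit matrix and $-4$ times the Hessian of $U$ on the diagonal. The implicit function theorem and Section~4 give the required equilibrium. The converse follows on letting $\ep\to0$ in (\ref{hl}), which makes the $\lambda_j$ real, and then in (\ref{gl}).

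For $N=2$ these formulae show the origin of both conditions (\ref{bon}). With $a=a_1+a_2$, (\ref{b1}) and (\ref{hl}) require
\[
\Im\lambda_1=\frac{2\ep m_1m_2\,a}{s^2+a^2}+O(\ep^2).
\]
This is the missing parameter of \cite{MR03}, and suppressing it forces $a_2=-a_1$. It does not, however, enter the leading force,
\[
\frac{1}{m_1m_2}\frac{dU}{ds}=\frac{s^2-a^2}{(s^2+a^2)^2}
=\frac1{s^2}\left(1-\frac{6a_1a_2+3a_1^2+3a_2^2}{s^2}+\dots\right).
\]
The first condition (\ref{bon}) results from keeping only the spin term $6a_1a_2$. The true zero is $s=|a|$, in accordance with (\ref{law}) for small masses, and it lies exactly on the circle of convergence of the series. Restoring the parameter is thus necessary but not sufficient: the spins must also be kept to all orders.

\medskip

\noindent{\bf (ii)} We shall find a minimum of $U$. Since it may be degenerate, the argument of ($i$) does not apply, and we first show that the {\it exact} balance equations are variational. For black holes this is a consequence of the first law with struts \cite{HKWX2}. The algebraic proof below, a residue computation of the type used in \cite{KP}, needs no horizons.

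Let the $\a_n$ be distinct and all $X_n$, $K_n$ non--zero. By (\ref{T}), $T_nT_{n-1}^{-1}$ has only a simple pole, at $\a_n$, and its determinant is 1. Hence
\begin{equation}
T_n=\Bigl(1+\frac{F_n}{k-\a_n}\Bigr)T_{n-1},\qquad F_n=H_{n-1}-H_n,\qquad F_n^2=0, \label{F}
\end{equation}
and also $T_{2N}=ST_0S$. Let $\ve'=(1,-1)^T$, $\ve=(1,1)^T$, and write $F_n\ve=\nu_n(\ve'+\eta_n\ve)$. We claim that, where all $\nu_n\ne0$,
\begin{equation}
\sum_{n=1}^{2N}d\a_n\wedge d\ln\frac{K_n}{K_{n-1}}=\sum_{n=1}^{2N}d\nu_n\wedge d\eta_n. \label{id}
\end{equation}
Here, and until the end of ($ii$), $d$ acts on the parameters at fixed $k$.

To prove (\ref{id}), put $\Theta_n=T_n^{-1}dT_n$ and $\Phi=\sum_{n=1}^{2N}\tr(\Theta_n\wedge\Theta_{n-1})$. This two--form is rational in $k$, has poles only at the $\a_m$, and is $O(k^{-2})$ at infinity. Its residues therefore add up to zero.

Fix $m$, drop the index on $\a_m,\nu_m,\eta_m,F_m$, and put $\tau=k-\a$. Let $C$ be the matrix with columns $\ell_m,S\ell_m$. Then $SC=CP$, where $P$ interchanges the two columns, and $c=C^{-1}dC$ commutes with $P$. Define
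\[
V_n=T_nC\quad(n<m),\qquad V_n=T_nSC\quad(n\ge m),\qquad v_n=V_n^{-1}dV_n .
\]
Then $C^{-1}\Theta_nC$ equals $v_n-c$ for $n<m$ and $P(v_n-c)P$ for $n\ge m$. The terms of $\Phi$ that contain $c$ are $-\sum_n\tr[(v_n-v_{n-1})\wedge c]$. They cancel, because $V_{2N}=SV_0$. Thus
\begin{equation}
\Phi=\sum_{n\ne m}\tr(v_n\wedge v_{n-1})+\tr(Pv_mP\wedge v_{m-1}). \label{Phi}
\end{equation}

By (\ref{T}), $V_n=Z_n\,{\rm diag}(\tau,1)$ with $Z_n$ holomorphic and invertible at $\tau=0$. In terms of $u_n=Z_n^{-1}dZ_n$,
\[
v_n=\begin{pmatrix}(u_n)_{11}-d\a/\tau&(u_n)_{12}/\tau\\ \tau(u_n)_{21}&(u_n)_{22}\end{pmatrix}.
\]
Use the labels $+$ and $-$ for $n=m$ and $n=m-1$. The singular part of a term with $n\ne m$ in (\ref{Phi}) is $d\a\wedge(u_n-u_{n-1})_{11}/\tau$. These terms add up to $-d\a\wedge(u^+-u^-)_{11}/\tau$. The singular part of the last term is that of $d\a\wedge(u^+-u^-)_{22}/\tau+u^+_{12}\wedge u^-_{12}/\tau^2$. Since $\det Z^+=-\det Z^-$, we have $\tr u^+=\tr u^-$, and so
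\begin{equation}
\mathop{\rm Res}_{k=\a}\Phi=\Bigl[2\,d\a\wedge(u^+_{22}-u^-_{22})+\partial_\tau(u^+_{12}\wedge u^-_{12})\Bigr]_{\tau=0}. \label{res}
\end{equation}

Let $p^\pm,q^\pm$ be the columns of $Z^\pm$, with components taken in the basis $\ve',\ve$. This constant change of basis does not affect $u^\pm$. In this basis $F=\nu\,(1,\eta)^T(-\eta,1)$, and (\ref{F}) becomes $q^\pm=(\tau\pm F)p^\mp$. Writing $q^\pm=\kappa^\pm(1,\psi^\pm)^T$ and $g^\pm=p_2^\pm-\eta p_1^\pm$, we get
\[
\kappa^\pm=\tau p_1^\mp\pm\nu g^\mp,\qquad \kappa^\pm(\psi^\pm-\eta)=\tau g^\mp .
\]
Here $g^\pm\ne0$ at $\tau=0$, because $q^\pm\ne0$. With $\theta^\pm=(p_1^\pm/g^\pm)_{\tau=0}$ it follows that
\begin{gather*}
\det Z^\pm=\pm\kappa^+\kappa^-/\nu+O(\tau^2),\qquad
\psi^\pm=\eta\pm\tau/\nu-\theta^\mp\tau^2/\nu^2+O(\tau^3),\\
d\psi^\pm=d\eta\mp d\a/\nu+\tau\,(\mp d\nu+2\theta^\mp d\a)/\nu^2+O(\tau^2).
\end{gather*}
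Directly from the definition of $u^\pm$,
\[
u^\pm_{12}=-\frac{(\kappa^\pm)^2d\psi^\pm}{\det Z^\pm},\qquad
u^\pm_{22}=d\ln\kappa^\pm-\theta^\pm d\psi^\pm+O(\tau),
\]
so that $u^+_{12}\wedge u^-_{12}=-\nu^2d\psi^+\wedge d\psi^-+O(\tau^2)$. The two terms of (\ref{res}) are therefore
\[
2\,d\a\wedge d\ln\frac{\kappa^+}{\kappa^-}-2(\theta^+-\theta^-)\,d\a\wedge d\eta
\quad\mbox{and}\quad
2\,d\nu\wedge d\eta+2(\theta^+-\theta^-)\,d\a\wedge d\eta .
\]

At $\tau=0$ we have $q^+=T_m(\a)\ell_m$ and $q^-=T_{m-1}(\a)S\ell_m$. By Cramer's rule, the components of $K_mq^+$ and $K_{m-1}q^-$ are bordered determinants that differ by the interchange of two rows. Hence $\kappa^+/\kappa^-=-K_{m-1}/K_m$, and the residue is
\[
2\bigl[d\nu\wedge d\eta-d\a\wedge d\ln(K_m/K_{m-1})\bigr].
\]
Summation over $m$ proves (\ref{id}).

Now restrict (\ref{id}) to solutions of (\ref{b1}) with fixed $M_j\ne0$ and fixed $\sigma_j$. By (\ref{H}), the second component of $H\ve$ is $\bar h$. So (\ref{b1}) means that
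\[
(F_{2j-1}+F_{2j})\ve=2M_j\ve .
\]
If one of $\nu_{2j-1},\nu_{2j}$ vanished, the corresponding nilpotent matrix would annihilate $\ve$, and the other would have the eigenvalue $2M_j$, which is impossible. Thus $\nu_{2j}=-\nu_{2j-1}\ne0$ and $\eta_{2j-1}-\eta_{2j}=2M_j/\nu_{2j-1}$. The $j$th pair contributes $d\nu_{2j-1}\wedge d(2M_j/\nu_{2j-1})=0$ to the right--hand side of (\ref{id}). On the left, $d\a_{2j-1}=d\a_{2j}=dz_j$. Taking the real part and using $\gamma_0=\gamma_N=0$, we arrive at
\begin{equation}
d\Bigl(\sum_{l=1}^{N-1}\gamma_l\,ds_l\Bigr)=0\qquad\mbox{at fixed } M_j,\ \sigma_j. \label{closed}
\end{equation}
No smallness of the masses has been used in deriving (\ref{closed}).

Next consider $U$ for arbitrary real $z_j$, in any order. It is continuous, since $a_i+a_j\ne0$. Let $L=\max|a_i+a_j|$. Each term of $U$ is strictly increasing in $|z_i-z_j|$ beyond $L$, so a gap longer than $L$ between neighbours can be shortened with a strict decrease of $U$. Hence $U$ attains its minimum, and all gaps of a minimizer are at most $L$. No two particles of a minimizer coincide. Indeed, if $z_i$ coincides with some other $z_j$, the second difference of $U$ under $z_i\to z_i\pm\delta$ is
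\[
-2\delta\sum_{j\ne i,\ z_j=z_i}\frac{m_im_j}{(a_i+a_j)^2}+O(\delta^2)<0
\]
for small $\delta>0$.

Number the particles in the order in which they occur in some minimizer. The minimizers with this order form a compact set in the interior of a box $Q=[\delta_0,L+1]^{N-1}$ of the variables $s_l$, for some $\delta_0>0$. In particular,
\begin{equation}
\min_QU<\min_{\partial Q}U. \label{box}
\end{equation}

For $s\in Q$ and small $\ep$, take the $\lambda_j$ found in ($i$) and solve $\sigma_j^2=-a_j^2$ for $b_j=a_j+O(\ep^2)$, which is possible because $a_j\ne0$. As $\ep\to0$, the $\a_n$ tend to the distinct points $w_j$, $\bar w_j$, and the corresponding $X_n$ tend to $\infty$ and $0$. After normalization of its rows, each $K_n$ tends, up to a phase, to the product of the Vandermonde determinants of the $w_j$ and of the $\bar w_j$. So all $K_n\ne0$, and (\ref{closed}) applies.

Since $Q$ is convex, there is a function $U_\ep$ on $Q$ with $\gamma_l=-4\ep^2\,\partial U_\ep/\partial s_l$. By (\ref{force}) we may take $U_\ep=U+O(\ep)$ uniformly. For small $\ep$, inequality (\ref{box}) holds also for $U_\ep$, which therefore has a minimum inside $Q$. At that point all $\gamma_l$ vanish. Section~4 and (\ref{J}) complete the proof.

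\medskip

\noindent{\bf (iii)} We construct a non--degenerate critical point of $U$. Place a particle with $m=1$, $a=1$ at $z=0$, and let all the others have $a=0$. A particle with $a=0$ placed at $z=-1$ feels no force from the first. Give it the mass $m_*=216/169$. The force per unit mass that these two exert at $z>0$ is
\[
{\cal F}(z)=\frac{1-z^2}{(1+z^2)^2}-\frac{m_*}{(1+z)^2},\qquad
{\cal F}(\tfrac15)=0,\qquad {\cal F}'(\tfrac15)=\frac{1875}{4394}>0 .
\]
Near $z=1/5$ the tidal field thus pulls bodies apart, and it can oppose their mutual attraction.

Put the remaining $N-2$ particles, with masses $\delta^3p_i$ and arbitrary $p_i>0$, at $z=1/5+\delta u_i$, where $u_1>u_2>\dots$. Shift the particle of mass $m_*$ to $z=-1+\delta^3v$. Divide the force per unit mass on the latter by $\delta^3$, and that on each light particle by $\delta$. The balance equations are then analytic in $\delta$, and at $\delta=0$ they become
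\begin{gather*}
-\frac v2+\frac{25}{36}\sum_ip_i=0,\qquad \frac{1}{p_i}\frac{\partial{\cal V}}{\partial u_i}=0,\\
{\cal V}=\frac12{\cal F}'(\tfrac15)\sum_ip_iu_i^2+\sum_{i<j}\frac{p_ip_j}{u_i-u_j}.
\end{gather*}
The force on the spinning particle vanishes together with the others, by translation invariance.

This is Moulton's problem of collinear central configurations \cite{Mou}. On the convex region $u_1>u_2>\dots$ the function ${\cal V}$ has a positive definite Hessian and tends to infinity at the boundary and at infinity. It therefore has a non--degenerate minimum. The implicit function theorem gives a solution with invertible Jacobian for small $\delta$. Since the rescalings are invertible for $\delta>0$, this is a non--degenerate critical point of $U$. We fix such a $\delta$.

Put $b=1$ for the spinning particle and $b_j=\ep m_j\beta_j$ for the others, with any $0<|\beta_j|<1$. By (\ref{force}), equations (\ref{b2}) can be solved for the $s_l$, analytically in $\ep$, and Section~4 shows that the result is an equilibrium. For real $w_j$ one has $|c_j|=1$. Hence $\sigma_j^2=\ep^2m_j^2(1-\beta_j^2)+O(\ep^3)>0$ for these $N-1$ constituents.

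It remains to show that each of these rods is a regular horizon. Drop the index $j$, put $R=\ep x$, and consider a small fixed neighbourhood of the rectangle $m\sqrt{1-\beta^2}\le x\le3m$, $|y|\le1$. The coordinates $R_i,y_i$ of the other constituents are analytic in $\rho^2$ and $z$ near the rod. By (\ref{LG}), $\E$ is then analytic in $(x,y,\ep)$, and at $\ep=0$
\[
\E=\frac{x-m-\ii m\beta y}{x+m-\ii m\beta y},
\]
which is the Kerr potential.

By Section~4, $W$ is analytic in $(x,y,\ep)$ apart from a possible pole in $\ep$. It vanishes at $y=\pm1$ and satisfies $f\,dW-W\,df=-\rho\,{\star}d\chi=O(\ep)$. A leading term of order lower than $\ep$ would be a constant multiple of the Kerr function $f$ that vanishes on the axis, and hence zero. So $W/\ep$ is analytic and takes its Kerr value at $\ep=0$.

As in the Kerr case, the set $f=0$ is a connected arc on which $f_x\ne0$, and part of it lies in $\rho>0$. By \cite{CGMS}, $\rho^2-W^2$ vanishes on that part, and by analyticity it vanishes on the whole arc. Therefore $g_{\varphi\varphi}/\ep^2$ is analytic too. Both $g_{\varphi\varphi}$ and $W$ vanish at $y=\pm1$, and the metric takes the form
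\[
ds^2=-\frac{R^2-\sigma^2}{Y}\,dt^2+(1-y^2)Y(d\varphi-\Omega\,dt)^2
+\Sigma\Bigl(\frac{dR^2}{R^2-\sigma^2}+\frac{dy^2}{1-y^2}\Bigr).
\]
The functions $Y/\ep^2$, $\Sigma/\ep^2$ and $\ep\Omega$ are analytic in $(x,y,\ep)$ and take their Kerr values at $\ep=0$. For $\Sigma=(R^2-\sigma^2y^2)e^{2\gamma}/f$ this follows from (\ref{sol}) and (\ref{LG}). In particular $Y>0$, $\Sigma>0$ and $\Omega\ne0$ at $R=\sigma$.

On $R=\sigma$, $|y|<1$, we have $f\ne0$, $\omega=1/\Omega$ and $e^{2\gamma}=-\Sigma Y\Omega^2/\sigma^2$. The field equations $\omega_z=\rho\chi_\rho/f^2$ and $\gamma_z=\rho\Re(\E_\rho\bar\E_z)/2f^2$ show that $\omega$ and $e^{2\gamma}$ are constant along the rod. Hence $\Omega$ and $\Sigma Y$ are constant on $R=\sigma$. These are the standard conditions \cite{Car} for the metric to extend through a Killing horizon, here with surface gravity $\sigma/\sqrt{\Sigma Y}>0$. Finally, evaluating the Komar integrals on a surface $x={\rm const}$ gives $J_j/M_j^2\to\beta_j$ as $\ep\to0$. This proves ($iii$).

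\medskip

The approximate and exact approaches therefore agree for any number of particles, once the NUT--type parameters $\Im\lambda_j$ and all orders in the spins are retained. Our existence statements require masses that are small compared with the disc radii and the separations. We have not estimated how large $\ep$ may be, nor examined the stability or the causal structure of the configurations. Since (\ref{b1}), (\ref{b2}) and (\ref{closed}) are exact, they remain available for the study of large masses.

\end{document}
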